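\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\subjclass[2020]{14D06, 14E18, 14E05}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
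\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Motivic Serre invariants modulo higher powers of $\mathbb{L}-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming weak factorization, Yasuda lifted the motivic Serre invariant to the rationalized Grothendieck ring of varieties modulo $(\mathbb{L}-1)^2$, and asked about higher powers. We show that the exponent two is optimal for formulas whose coefficients depend on the multiplicities of the special fiber, and that his invariant is half the average of a finer family of integral invariants. We also construct a lift modulo all powers, which depends on an extension of the canonical bundle to the model. This lift is canonical if the canonical bundle is torsion, and it allows us to replace weak factorization in Yasuda's theorem with the existence of a common dominating model.
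\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a complete discretely valued field with valuation ring $\cO$, uniformizer $\pi$ and perfect residue field $k$, and $X$ is a smooth proper $K$-variety of pure dimension $d$. We put
\[
R:=K_0(\Var_k),\qquad R_\QQ:=R\otimes_\ZZ\QQ,\qquad \LL:=[\AA^1_k],\qquad t:=\LL-1.
\]
The motivic Serre invariant $S(X)$ of Loeser and Sebag \cite{LS} is the class modulo $t$ of the special fiber of a weak N\'eron model of $X$. Yasuda \cite{Y} lifted it to an invariant $\tilde S(X)\in R_\QQ/(t^2)$. He raised the problem of lifting it further to $R_\QQ/(t^n)$, $n\ge3$, by adding terms to his formula \cite[\S6]{Y}. In this paper we refine his invariant for $n=2$, solve the problem in the negative for $n\geq3$, and show that one additional datum makes a lift possible for all $n$.

\begin{rem}
In mixed characteristic, motivic integration takes values in the quotient $R'$ of $R$ in which universally homeomorphic varieties are identified \cite{NS2}. In equal characteristic we set $R':=R$. We need $R'$ only for Theorem \ref{thm:all} and Corollary \ref{cor:all}.
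\end{rem}

An \emph{snc model} of $X$ is a regular proper flat $\cO$-scheme $\cX$ with generic fiber $X$ whose special fiber $\cX_k=\sum_{i\in I}a_iD_i$ has simple normal crossings. An \emph{admissible blowup} of $\cX$ is the blowup along a connected regular closed subscheme $Z\subset\cX_k$ such that, locally, $Z$ and all the $D_i$ are cut out by subsets of one regular system of parameters. The main theorem of \cite{Y} is proved under the following hypothesis.

\begin{assumption}\label{assu}
The variety $X$ has a projective snc model, and any two such models are linked by a chain of admissible blowups and their inverses.
\end{assumption}

For projective $X$, this is known when $d=1$ and when $k$ has characteristic zero; see \cite{Te,AT} and the discussion in \cite{Y}. Results on resolution of singularities in positive characteristic have recently been announced (see the account in \cite[Appendix B]{Log}). We do not use them.

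For $\emptyset\ne H\subset I$, let $D_H^\circ$ be the set of points which lie on $D_i$ exactly for $i\in H$, and let $a_H:=(a_i)_{i\in H}$. Yasuda's theorem says that, under Assumption \ref{assu},
\[
\tilde S(\cX):=\sum_{a_i=1}[D_i^\circ]-t\sum_{\substack{\{i,j\}\subset I\\ \gcd(a_i,a_j)=1}}\frac{[D_{ij}^\circ]}{a_ia_j}\in R_\QQ/(t^2)
\]
depends only on $X$. We consider all formulas of this kind.

\begin{defn}
A \emph{weight} is a function $c$ on nonempty finite unordered tuples of positive integers, with values in $R/(t^n)$ or $R_\QQ/(t^n)$. We put
\[
S_c(\cX):=\sum_{\emptyset\neq H\subset I}[D_H^\circ]\,c(a_H).
\]
We call $c$ \emph{invariant} if $S_c$ is unchanged by every admissible blowup of a projective snc model of a smooth projective $K$-variety.
\end{defn}

For coprime $a,b>0$, choose integers $x,y$ with $ay-bx=1$. The image $F_{a,b}\subset\RR/\ZZ$ of the Farey interval $(x/a,\,y/b)$ is independent of this choice and has length $1/(ab)$. If $\gcd(a,b)>1$, we put $F_{a,b}:=\emptyset$.

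\begin{defn}
For an irrational $\xi\in\RR/\ZZ$, we define
\[
\tilde S_\xi(\cX):=2\sum_{a_i=1}[D_i^\circ]-t\sum_{\substack{(i,j)\in I^2,\ i\ne j\\ \xi\in F_{a_i,a_j}}}[D_{ij}^\circ]\in R/(t^2).
\]
\end{defn}

This is a step function of $\xi$, and no denominators occur in it. Our first theorem refines the main theorem of \cite{Y}.

\begin{thm}\label{thm:two}
\begin{enumerate}
\item For every irrational $\xi$, the class $\tilde S_\xi(\cX)\in R/(t^2)$ is unchanged by admissible blowups. Hence it depends only on $X$ under Assumption \ref{assu}. In $R_\QQ/(t^2)$ we have
\[
\tilde S(\cX)=\frac12\int_0^1\tilde S_\xi(\cX)\,d\xi .
\]
\item Let $\gamma\colon\ZZ_{>0}^2\to\QQ$ be symmetric. The weight with values in $R_\QQ/(t^2)$ given by $c(a)=\delta_{a,1}$, $c(a,b)=-t\gamma(a,b)$ and $c=0$ on longer tuples is invariant if and only if, for all $a,b$,
\[
\gamma(a,a)=\delta_{a,1},\qquad \gamma(a,b)=\gamma(a,a+b)+\gamma(b,a+b).
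\]
\end{enumerate}
\end{thm}

The family $(\tilde S_\xi)$ is strictly finer than $\tilde S$, even rationally (Example \ref{ex}). Our second theorem shows that the exponent two cannot be raised.

\begin{thm}\label{thm:three}
Let $n\ge3$ and let $c$ be a weight with values in $R_\QQ/(t^n)$.
\begin{enumerate}
\item Suppose that $c(1)\equiv1$ and $c(2)\equiv0$ modulo $t$. If $d\geq2$, $X(K)\ne\emptyset$ and $X$ has a projective snc model, then $X$ has two projective snc models on which $S_c$ takes different values.
\item If $c$ is invariant, then $t^2c(a_1,\dots,a_r)=t^2(-t)^{r-1}c(1)$ for all $a_1,\dots,a_r$. Consequently
\[
t^2S_c(\cX)=t^2c(1)\sum_{\emptyset\ne H\subset I}(1-\LL)^{\sharp H-1}[D_H^\circ].
\]
\end{enumerate}
\end{thm}

The congruences in (1) are forced if $S_c$ is to lift $S$, as one sees from $\Spec K$ and from the spectrum of a separable ramified quadratic extension. So no lift exists, even if the weight is allowed to depend on $X$. The sum in (2) is the familiar expression for the motivic nearby fiber modulo the monodromy action (cf.\ \cite{DL,NSh}). Thus, after multiplication by $t^2$, it is the only invariant of this kind up to a scalar. This is akin to a theorem of Hrushovski and Kazhdan \cite{HK}: rationally and after stabilization in the dimension, the only scissors invariants of rational polyhedra are Euler characteristics. Here two stabilization steps suffice, and one does not.

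To get past this obstruction, we let the coefficients depend on more than the multiplicities. Let $\hat R:=\varprojlim_nR'_\QQ/(t^n)$, and put $\LL^x:=\sum_j\binom xj t^j$ for $x\in\QQ$. Let $\cL$ be a line bundle on $\cX$ extending $\omega_X^{\otimes q}$ for some $q\geq1$. It determines rational numbers $\nu_i$ by
\[
\cL=(\omega^{\log}_{\cX})^{\otimes q}\Bigl(-\sum_i q\nu_iD_i\Bigr),\qquad
\omega^{\log}_\cX:=\omega_{\cX/\cO}(\cX_{k,\mathrm{red}}-\cX_k).
\]
For $m\geq1$, consider
\[
E_H(m):=\sum_{u\in\ZZ_{>0}^H,\ \sum a_iu_i=m}\LL^{-\sum\nu_iu_i}\in\QQ[[t]].
\]
Let $N$ be a common multiple of the $a_i$. On the progression $m\equiv1\pmod N$, each coefficient of $E_H(m)$ is a polynomial in $m$ (Lemma \ref{lem:poly}). Let $\theta_H\in\QQ[[t]]$ be obtained by evaluating these polynomials at $m=0$. It does not depend on $N$.

\begin{defn}
We put $\hat S(\cX,\cL):=\sum_{\emptyset\ne H\subset I}[D_H^\circ]\,t^{\sharp H-1}\theta_H\in\hat R$.
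\end{defn}

Assumption \ref{assu} plays no role in the next two statements.

\begin{thm}\label{thm:all}
We have $\hat S(\cX,\cL)=\tilde S(\cX)$ in $R'_\QQ/(t^2)$. Let $\cL'$ be an extension of $\omega_X^{\otimes q}$ to another snc model $\cX'$. Suppose that $\cL$ and $\cL'$ pull back to the same extension on some proper flat model $\cZ$ of $X$, not necessarily regular, which dominates $\cX$ and $\cX'$. Then
\[
\hat S(\cX,\cL)=\hat S(\cX',\cL')\quad\text{in }\hat R.
\]
\end{thm}

Let $\mathsf P\colon R'\to\ZZ[T]$ be the Poincar\'e polynomial \cite{Ni,NS2}. It is a ring homomorphism with $\mathsf P(\LL)=T^2$, and its value at $T=1$ is the Euler characteristic $\chi$ with compact supports.

\begin{cor}\label{cor:all}
Let $\cX$ and $\cX'$ be arbitrary snc models of $X$.
\begin{enumerate}
\item Suppose that $\omega_X^{\otimes q}$ has a nowhere vanishing section $\sigma$. Then $\hat S(\cX,\cO_\cX\sigma)\in\hat R$ is independent of $\cX$, $q$ and $\sigma$. It is a canonical lift of $\tilde S(\cX)$ modulo all powers of $\LL-1$.
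\item If some snc model dominates both $\cX$ and $\cX'$, then $\tilde S(\cX)=\tilde S(\cX')$ in $R'_\QQ/(t^2)$. In particular, $\tilde S(X)\in R'_\QQ/(t^2)$ is defined for every smooth proper surface over every $K$.
\item In all cases, $\mathsf P(\tilde S(\cX))=\mathsf P(\tilde S(\cX'))$ in $\QQ[T]/(T-1)^2$.
\end{enumerate}
\end{cor}

\section{Preparatory reductions}

We first record the effect of a blowup on an arbitrary weight, extending the computation in \cite{Y}. For a tuple $A=(a_1,\dots,a_r)$ with $r\geq1$ and sum $a_0$, a possibly empty tuple $B$, and $e\ge0$, put
\begin{equation}\label{eq:Delta}
\Delta_e(A;B):=\LL^e\sum_{J'\subsetneq\{1,\dots,r\}}t^{r-\sharp J'-1}c(a_0,a_{J'},B)+[\PP^{e-1}]\,c(a_0,A,B)-c(A,B),
\end{equation}
where $\PP^{-1}=\emptyset$.

\begin{lem}\label{lem:blowup}
Let $\cY\to\cX$ be the admissible blowup along $Z$. Put $J:=\{j\in I\mid Z\subset D_j\}$, and let $\sharp J+e$ be the codimension of $Z$ in $\cX$. Then
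\[
S_c(\cY)-S_c(\cX)=\sum_{H\subset I\setminus J}[Z\cap D^\circ_{J\cup H}]\,\Delta_e(a_J;a_H).
\]
\end{lem}

\begin{proof}
Put $r:=\sharp J$. The exceptional divisor has multiplicity $\sum_{j\in J}a_j$. Over $Z\cap D_{J\cup H}^\circ$ it is a $\PP^{r+e-1}$-bundle, which is contained in the strict transform of $D_i$ for each $i\in H$. Zariski locally on the base, the strict transforms of the $D_j$, $j\in J$, cut out $r$ coordinate hyperplanes in this bundle. The locus lying exactly on the hyperplanes indexed by $J'$ has fiber $\Gm^{r-\sharp J'-1}\times\AA^e$ if $J'\ne J$, and $\PP^{e-1}$ if $J'=J$. Nothing changes outside $Z$.
\end{proof}

We introduce the following expressions, omitting $B$ from the notation when it is empty:
\begin{align*}
\alpha(a;B)&:=t\,c(a,B)+c(a,a,B),\\
\beta(a,b;B)&:=t\,c(a+b,B)+c(a,a+b,B)+c(b,a+b,B)-c(a,b,B),\\
\beta'(a,b;B)&:=t\,c(a,b,B)+c(a,b,a+b,B).
\end{align*}
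Since $\LL^e-1=t[\PP^{e-1}]$, we have
\begin{equation}\label{eq:small}
\begin{aligned}
\Delta_e(a;B)&=[\PP^{e-1}]\,\alpha(a;B),\\
\Delta_e(a,b;B)&=\LL^e\beta(a,b;B)+[\PP^{e-1}]\,\beta'(a,b;B).
\end{aligned}
\end{equation}
Note that $\LL$ and the classes $[\PP^j]$, $j\geq0$, are units in $R_\QQ/(t^n)$, because they are congruent to positive integers modulo $t$. Applying $\mathsf P$ shows that $t^{n-1}\ne0$ in this ring.

The next proposition reduces invariance, which is a global condition, to equations on the weight.

\begin{prop}\label{prop:local}
If $c$ is an invariant weight with values in $R_\QQ/(t^n)$, then $\alpha(a;B)=0$ and $\beta(a,b;B)=0$ for all $a$, $b$ and $B$.
\end{prop}

\begin{proof}
Fix $A=(a_1,\dots,a_r)$ and $e\geq1$. We show by induction on $s$ that $\Delta_e(A;B)=0$ for all $B$ of length $s<e$. This suffices by (\ref{eq:small}), since
\[
\Delta_{e+1}(a,b;B)-\LL\Delta_e(a,b;B)=\beta'(a,b;B).
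\]

For $1\le l\le s$, choose positive integers $b_{l1},b_{l2},b_{l3}$ whose sum is a multiple $n_la_1$ of $a_1$. Take a lattice with basis
\[
v_1,\dots,v_r,\qquad w_{l1},w_{l2}\ \ (1\le l\le s),\qquad z_1,\dots,z_{e-s},
\]
and put $w_{l3}:=n_lv_1-w_{l1}-w_{l2}$. Define a linear form $h$ by $h(v_j)=a_j$, $h(w_{li})=b_{li}$ and $h(z_j)=1$. It is surjective onto $\ZZ$ because $e>s$. Consider the fan whose maximal cones are spanned by all the $v_j$ and, for each $l$, two of the three $w_{li}$. Its toric $\cO$-scheme $V$ is the product of a vector bundle over $(\PP^2)^s$ with $\Gm^{e-s}$, so it is smooth and quasi-projective. The character $f$ corresponding to $h$ is regular on $V$.

Choose a projective toric compactification of $V$, pass to the normalized graph of $f$, and take a projective toric resolution which does not change $V$. We get a smooth projective toric $\cO$-scheme $\bar V\supset V$ with a morphism $f\colon\bar V\to\PP^1_\cO$. Let $\cX\subset\bar V$ be given by $f=\pi$. As $h$ is surjective, $f$ is a product fibration over $\Gm$, so $\cX_K$ is smooth. At a point of $\cX_k$, the function $f-\pi$ and the equations of the toric divisors through that point belong to a regular system of parameters of $\bar V$. Hence $\cX$ is a projective snc model of $\cX_K$. The components of $\cX_k$ correspond to the rays on which $h>0$, and their multiplicities are the values of $h$ on the primitive generators.

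In $V$, the components corresponding to $v_1,\dots,v_r$ meet along $(\PP^2_k)^s\times\Gm^{e-s}$. Let $\ell\subset\PP^2_k$ be the line $x+y+z=0$, and let $Z:=\ell^s\times\{1\}$. This is a proper scheme contained in $V$, and it is an admissible center of codimension $r+e$ in $\cX$. Lemma \ref{lem:blowup} and the induction hypothesis give
\begin{equation}\label{eq:triples}
\sum_{i_1,\dots,i_s\in\{1,2,3\}}\Delta_e(A;b_{1i_1},\dots,b_{si_s})=0.
\end{equation}
For $s=0$ this is the claim. For $s>0$, consider a function $\rho$ from $\ZZ_{>0}$ to a $\QQ$-vector space such that $\rho(b)+\rho(b')+\rho(b'')=0$ whenever $a_1$ divides $b+b'+b''$. Such a function factors through $\ZZ/a_1$. It vanishes at the class $0$, is therefore odd and additive, and so is zero. Applying this observation to each of the $s$ variables in (\ref{eq:triples}) in turn proves the claim.
\end{proof}

\section{The case $n=2$}

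Here we prove Theorem \ref{thm:two}. Let $\kappa$ be an integer and $\gamma$ a symmetric function with values in $\ZZ$ (resp.\ $\QQ$). Consider the weight with values in $R/(t^2)$ (resp.\ $R_\QQ/(t^2)$) given by $c(a)=\kappa\delta_{a,1}$, $c(a,b)=-t\gamma(a,b)$ and $c=0$ on longer tuples.

If $r\geq3$, every term of (\ref{eq:Delta}) vanishes. Indeed, the term $J'=\emptyset$ has the factor $t^{r-1}$, the terms with $\sharp J'=1$ are divisible by $t^{r-2}\cdot t$, and in all other terms $c$ has at least three arguments. Similarly $\beta'$ vanishes identically, and $\alpha(a;B)=\beta(a,b;B)=0$ if $B$ is nonempty. There remain
\begin{equation}\label{eq:remain}
\begin{aligned}
\alpha(a)&=t\bigl(\kappa\delta_{a,1}-\gamma(a,a)\bigr),\\
\beta(a,b)&=t\bigl(\gamma(a,b)-\gamma(a,a+b)-\gamma(b,a+b)\bigr).
\end{aligned}
\end{equation}
If both brackets vanish, then $S_c$ is unchanged by all admissible blowups, by Lemma \ref{lem:blowup}. Over $\QQ$, the converse follows from Proposition \ref{prop:local}. Taking $\kappa=1$ gives assertion (2).

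The class $\tilde S_\xi$ corresponds to $\kappa=2$ and
\[
\gamma(a,b)=\mathbf 1_{F_{a,b}}(\xi)+\mathbf 1_{F_{b,a}}(\xi).
\]
Since $F_{1,1}$ is the complement of $0$ and $F_{a,a}=\emptyset$ for $a>1$, the first bracket vanishes. If $ay-bx=1$, the mediant $(x+y)/(a+b)$ cuts $(x/a,\,y/b)$ into two intervals, whose images are $F_{a,a+b}$ and $F_{a+b,b}$. As $\xi$ is irrational,
\[
\mathbf 1_{F_{a,b}}(\xi)=\mathbf 1_{F_{a,a+b}}(\xi)+\mathbf 1_{F_{a+b,b}}(\xi).
\]
If $\gcd(a,b)>1$, this holds because all three sets are empty. Adding the same identity with $a$ and $b$ exchanged, we see that the second bracket vanishes. Finally, for coprime $a,b$, the integral of $\gamma(a,b)$ over $\xi$ is $2/(ab)$. This proves assertion (1).

\begin{example}\label{ex}
Let $k=\mathbb C$, and let $X$ be an elliptic curve of Kodaira type II, III or IV. Its minimal snc model has a central component of multiplicity $N=6,4,3$ respectively. This component meets three rational tails, of which $g=1,2,3$ respectively have multiplicity one. The multiplicities of the other tails are not prime to $N$. Writing $\|\xi\|$ for the distance from $\xi$ to $\ZZ$, we get
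\[
\tilde S_\xi(X)=g\bigl(2\LL-t\,\mathbf 1_{\|\xi\|<1/N}\bigr),\qquad \tilde S(X)=g(\LL-t/N).
\]
Let $X_1$ be a disjoint union of three curves of type II and one of type IV, and let $X_2$ be a disjoint union of three curves of type III. Then $\tilde S(X_1)=\tilde S(X_2)=6\LL-3t/2$. However, for $1/4<\xi<1/3$ we have $\tilde S_\xi(X_1)=12\LL-3t$ and $\tilde S_\xi(X_2)=12\LL$.
\end{example}

\section{The case $n\ge3$}

\begin{proof}[Proof of Theorem \ref{thm:three} (1)]
Suppose that $S_c$ is constant on the projective snc models of $X$, and choose one of them. A $K$-point of $X$ specializes to a $k$-point lying on a single component, which has multiplicity one. Blow up this point and call the result $\cX$. By Lemma \ref{lem:blowup} we have $[\PP^{d-1}]\alpha(1)=0$, so $\alpha(1)=0$.

The exceptional divisor $E\cong\PP^d_k$ has multiplicity one. It meets just one other component, also of multiplicity one, along a hyperplane $Z_1\subset E$. Let $Z_2\subset E$ be a different hyperplane. Blowing up $\cX$ along either hyperplane leaves the strict transform of $E$ isomorphic to $E$, so we can then blow up the other one. Blowing up $Z_1$ and then $Z_2$ gives
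\[
[\PP^{d-1}]\,\beta(1,1)=0,\qquad \LL^{d-1}\alpha(1)+[\PP^{d-2}]\,\alpha(1;2)=0.
\]
In the second step we used that $E$ now meets only the new component, which has multiplicity two. Blowing up $Z_2$ and then $Z_1$ gives
\[
\LL^{d-1}\alpha(1)+[\PP^{d-2}]\,\alpha(1;1)=0,\qquad
\LL^{d-1}\beta(1,1)+[\PP^{d-2}]\,\beta(1,1;1)=0.
\]
Since $d\geq2$, the class $[\PP^{d-2}]$ is a unit. Hence the following five elements vanish:
\begin{gather*}
\alpha(1)=t\,c(1)+c(1,1),\qquad \beta(1,1)=t\,c(2)+2c(1,2)-c(1,1),\\
\alpha(1;1)=t\,c(1,1)+c(1,1,1),\qquad \alpha(1;2)=t\,c(1,2)+c(1,1,2),\\
\beta(1,1;1)=t\,c(1,2)+2c(1,1,2)-c(1,1,1).
\end{gather*}
We conclude that
\[
t^2\bigl(c(2)-c(1)\bigr)=t\beta(1,1)-t\alpha(1)+2\beta(1,1;1)+2\alpha(1;1)-4\alpha(1;2)=0.
\]
But $c(2)-c(1)$ is a unit, and $t^2\ne0$ in $R_\QQ/(t^n)$. This is a contradiction.
\end{proof}

\begin{rem}
The condition $d\geq2$ cannot be dropped. For a curve, the only nontrivial centers are closed points, and they contribute only the two expressions (\ref{eq:remain}). These formulas hold without reducing modulo $t^2$. So for a curve, $\tilde S_\xi(X)$ is well defined in $R$ itself.
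\end{rem}

The second assertion rests on the following lemma. The function $\mu$ in its proof satisfies a version of Manin's relations for modular symbols \cite{Ma}. Such relations also arise from blowups in the work of Kontsevich, Pestun and Tschinkel \cite{KPT}.

\begin{lem}\label{lem:rigid}
Let $M$ be a $\QQ$-vector space. Let $\varphi\colon\ZZ_{>0}\to M$ be a function and $\Psi\colon\ZZ_{>0}^3\to M$ a symmetric function such that, for all $a,b,z$,
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi(a,a,z)&=\varphi(a),\\
\Psi(a,a+b,z)+\Psi(b,a+b,z)-\Psi(a,b,z)&=\varphi(a+b).
\end{aligned}
\end{equation}
Then $\varphi$ is constant.
\end{lem}

\begin{proof}
Subtracting the constant $\varphi(1)$ from both functions, we may suppose that $\varphi(1)=0$. We show by induction on $N$ that $\Psi$ can be changed, keeping $\varphi$ and (\ref{eq:Psi}), so that it vanishes on $\{1,\dots,N\}^3$. This gives $\varphi(N)=\Psi(N,N,N)=0$. The case $N=1$ is clear.

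Let $N\geq2$ and suppose that $\Psi$ vanishes on $\{1,\dots,N-1\}^3$. In particular $\varphi(a)=0$ for $a<N$. Identify $1,\dots,N-1$ with the nonzero elements of $\ZZ/N$, and put $\mu(a,b):=\Psi(a,b,N)$ for such elements. The first equation of (\ref{eq:Psi}), and the second one for the triple $(a,N-a,b)$, give
\begin{equation}\label{eq:odd}
\mu(a,a)=0,\qquad \mu(a,b)+\mu(-a,b)=\varphi(N).
\end{equation}
In particular $\mu(-a,-b)=\mu(a,b)$. If the integers $a,b$ satisfy $a+b<N$, the second equation for the triple $(a,b,N)$ gives
\begin{equation}\label{eq:three}
\mu(a,b)=\mu(a,a+b)+\mu(b,a+b).
\end{equation}
Replacing $(a,b)$ with $(-a,-b)$, we see that (\ref{eq:three}) holds whenever $a$, $b$ and $a+b$ are nonzero in $\ZZ/N$. By (\ref{eq:odd}), it can be rewritten as
\[
\mu(a,b)+\mu(a,z)+\mu(b,z)=2\varphi(N)\qquad(a+b+z=0,\ \ a,b,z\ne0).
\]
Summing over all $(N-1)(N-2)$ such triples, we get
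\[
3\sum_{a,\,b,\,a+b\ne0}\mu(a,b)=2(N-1)(N-2)\varphi(N).
\]
On the other hand, (\ref{eq:odd}) shows that the sum of $\mu(a,b)$ over all nonzero $a,b$ is $\frac12(N-1)^2\varphi(N)$, and that $\mu(a,-a)=\varphi(N)$. So the left hand side is $\frac32(N-1)(N-3)\varphi(N)$. It follows that $(N^2-1)\varphi(N)=0$, that is, $\varphi(N)=0$.

Now put $\mu(a,b):=0$ if $a$ or $b$ is zero in $\ZZ/N$. Then (\ref{eq:odd}) and (\ref{eq:three}) hold on all of $(\ZZ/N)^2$. Define a symmetric function on $\ZZ_{>0}^3$ by
\[
\Psi_\mu(a,b,z):=\delta_{a,N}\,\mu(b,z)+\delta_{b,N}\,\mu(a,z)+\delta_{z,N}\,\mu(a,b).
\]
It satisfies $\Psi_\mu(a,a,z)=0$. Moreover $\Psi_\mu(a,a+b,z)+\Psi_\mu(b,a+b,z)-\Psi_\mu(a,b,z)$ equals
\begin{multline*}
\delta_{a,N}\bigl(\mu(a+b,z)-\mu(b,z)\bigr)+\delta_{b,N}\bigl(\mu(a+b,z)-\mu(a,z)\bigr)\\
+\delta_{a+b,N}\bigl(\mu(a,z)+\mu(b,z)\bigr)+\delta_{z,N}\bigl(\mu(a,a+b)+\mu(b,a+b)-\mu(a,b)\bigr),
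\end{multline*}
and each of these four terms is zero. Thus $\Psi-\Psi_\mu$ again satisfies (\ref{eq:Psi}). It vanishes on $\{1,\dots,N\}^3$: this is clear if at most one entry equals $N$, and otherwise it follows from $\varphi(N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three} (2)]
By Proposition \ref{prop:local}, $\alpha$ and $\beta$ vanish identically. Fix a possibly empty tuple $B$ and put
\begin{align*}
\varphi(a)&:=t^2c(a,B),\\
\Psi(a,b,z)&:=-t\bigl(c(a,b,B)+c(a,z,B)+c(b,z,B)\bigr)-2c(a,b,z,B).
\end{align*}
Then
\[
\Psi(a,a,z)-\varphi(a)=-t\alpha(a;B)-2\alpha(a;z,B)=0
\]
and
\[
\Psi(a,a+b,z)+\Psi(b,a+b,z)-\Psi(a,b,z)-\varphi(a+b)=-t\beta(a,b;B)-2\beta(a,b;z,B)=0.
\]
Lemma \ref{lem:rigid} gives $t^2c(a,B)=t^2c(1,B)$ for all $a$ and $B$. Replacing the entries one at a time, we obtain $t^2c(a_1,\dots,a_r)=t^2c(1,\dots,1)$. Finally $c(1,\dots,1)=(-t)^{r-1}c(1)$, by the vanishing of $\alpha$.
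\end{proof}

\section{The case $n=\infty$}

We now prove Theorem \ref{thm:all} and Corollary \ref{cor:all}. The idea is to compute a motivic integral over a totally ramified extension of degree $m$ and to extrapolate to $m=0$. It is modeled on the definition of the motivic nearby fiber as a limit of the motivic zeta function \cite{DL,NS1}. The difference is that we let $m$ run through the class of $1$ modulo $N$, rather than the class of $0$.

\begin{lem}\label{lem:poly}
On the progression $m\equiv1\pmod N$, $m\ge1$, each coefficient of $E_H(m)$ is a polynomial in $m$. If $\gcd(a_H)>1$, then $E_H(m)=0$ on this progression. If $H=\{i,j\}$ and $\gcd(a_i,a_j)=1$, then $E_H(m)\equiv(m-1)/(a_ia_j)$ modulo $t$.
\end{lem}

\begin{proof}
Each coefficient is a linear combination of sums $\sum_u\prod_iu_i^{e_i}$. The generating series in $m$ of such a sum is $\prod_{i\in H}\sum_{v\geq1}v^{e_i}T^{a_iv}$. This is a rational function of degree at most zero whose poles are $N$-th roots of unity. Hence its coefficients for $m\geq1$ are polynomial on each class modulo $N$.

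The second assertion is clear. For the third, note that $a_ia_j$ divides $N$. The equation $a_iu_i+a_ju_j=m$ has no positive solution for $m=1$, and it gains exactly one when $m$ increases by $a_ia_j$.
\end{proof}

Put $\cO_m:=\cO[\varpi]/(\varpi^m-\pi)$. This is a complete discrete valuation ring with residue field $k$; let $K_m$ be its fraction field. A \emph{weak N\'eron model} of $X_{K_m}$ is a smooth separated $\cO_m$-scheme $\cW$ of finite type, with generic fiber $X_{K_m}$, to which all $K_m^{\mathrm{sh}}$-points extend. We use two standard results.
\begin{itemize}
\item (N\'eron smoothening \cite[3.1/3]{BLR}.) Let a separated $\cO_m$-scheme of finite type have generic fiber $X_{K_m}$, and suppose that all $K_m^{\mathrm{sh}}$-points extend to it. Then it is dominated by a weak N\'eron model.
\item (\cite[\S\S4.1, 4.3]{LS}, as corrected in \cite{NS2}.) Let $\eta$ be a nowhere vanishing top form on a smooth separated quasi-compact rigid $K_m$-variety. Then $\sum_C[C]\LL^{-\ord_C\eta}\in R'[\LL^{-1}]$, where $C$ runs over the components of the special fiber of a formal weak N\'eron model, is independent of that model.
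\end{itemize}

Let $\cW$ be a weak N\'eron model of $X_{K_m}$ with a morphism $\cW\to\cX$ extending the projection to $X$. For the components $C$ of $\cW_k$, define $o_C\in\QQ$ by $\cL|_\cW=(\Omega^d_{\cW/\cO_m})^{\otimes q}(-\sum_Cq\,o_CC)$, and put
\[
\Phi_m(\cX,\cL):=\sum_C[C]\,\LL^{-o_C}\in\hat R.
\]

\begin{lem}\label{lem:indep}
The element $\Phi_m(\cX,\cL)$ does not depend on $\cW$. Under the hypothesis of Theorem \ref{thm:all}, we have $\Phi_m(\cX,\cL)=\Phi_m(\cX',\cL')$.
\end{lem}

\begin{proof}
Let $g\colon\cW''\to\cW$ be a morphism of weak N\'eron models, and let $j(C'')$ be the order of its Jacobian determinant along a component $C''$ of $\cW''_k$. Let $\cU\subset\cW$ be an open subscheme on which $\Omega^d_{\cW/\cO_m}$ has a generator $\eta$. The formal completions of $\cU$ and $g^{-1}(\cU)$ are weak N\'eron models of the same rigid variety, so we may apply the second result above to $\eta$. By inclusion and exclusion, we get
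\[
[C]=\sum_{g(C'')\subset C}[C'']\,\LL^{-j(C'')}
\]
for every component $C$ of $\cW_k$. Since $o_{C''}=o_C+j(C'')$, the models $\cW$ and $\cW''$ give the same sum.

Now take weak N\'eron models $\cW\to\cX$ and $\cW'\to\cX'$. Applying N\'eron smoothening to the closure of $X_{K_m}$ in $\cW\times_{\cO_m}\cW'\times_\cO\cZ$, we find a weak N\'eron model $\cW''$ mapping to all three factors. On it $\cL$ and $\cL'$ agree, so the two sums are equal. The case $\cX=\cX'=\cZ$ is the first assertion.
\end{proof}

The next formula is a variant of the usual one for the coefficients of a motivic zeta function; compare \cite{NS1,BN}. We include a proof, since $\cX$ need not be log smooth and we have no volume form.

\begin{lem}\label{lem:formula}
If $m\equiv1\pmod N$, then $\Phi_m(\cX,\cL)=\sum_{\emptyset\ne H\subset I}[D_H^\circ]\,t^{\sharp H-1}E_H(m)$.
\end{lem}

\begin{proof}
Let $\cY$ be the blowup of $\cX\otimes\cO_m$ along the product of the ideals $\cO(-D_i)+(\varpi^j)$, where $i\in I$ and $1\le j\le m$. For $u\in\ZZ_{\geq0}^I$ with $\sum a_iu_i=m$, let $\cW_u\subset\cY$ be the open subscheme on which $\cO(-D_i)\cO_\cY=(\varpi^{u_i})$ for all $i$. By the universal property of blowups, $\cW_u$ is universal among flat $\cO_m$-schemes over $\cX$ satisfying these equalities. Let $\cW$ be the union of $X_{K_m}$ and all the $\cW_u$. Every $K_m^{\mathrm{sh}}$-point extends to $\cX$, hence to some $\cW_u$. The special fibers of the $\cW_u$ are disjoint.

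Fix $u$, and let $H:=\{i\mid u_i>0\}$ and $r:=\sharp H$. The special fiber of $\cW_u$ lies over $D_H^\circ$. Since $m\equiv1\pmod N$, we have $\gcd(a_H)=1$. So on a small neighborhood $\cU$ of a point of $D_H^\circ$, we can choose equations $x_i$ of the $D_i$, $i\in H$, with $\prod x_i^{a_i}=\pi$. They define a morphism
\[
\cU\to\cT:=\Spec\cO[x_i\mid i\in H]\big/\bigl(\textstyle\prod x_i^{a_i}-\pi\bigr).
\]
The scheme $\cT$ is regular at the origin, with parameters $x_i$, and these form a regular sequence on $\cU$. The fiber $D_H^\circ\cap\cU$ over the origin is smooth, as $k$ is perfect. Thus, after shrinking $\cU$, the morphism is smooth. By the universal property, the part of $\cW_u$ over $\cU$ is $\cU\times_\cT\cT_u$, where
\[
\cT_u:=\Spec\cO_m[z_i^{\pm1}\mid i\in H]\big/\bigl(\textstyle\prod z_i^{a_i}-1\bigr),\qquad x_i=\varpi^{u_i}z_i.
\]
Because $\gcd(a_H)=1$, the scheme $\cT_u$ is a split torus of dimension $r-1$ over $\cO_m$. Hence $\cW$ is a weak N\'eron model, and $[\cW_{u,k}]=[D_H^\circ]\,t^{r-1}$.

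Complete $a_H$ to a basis $a_H,b_2,\dots,b_r$ of $\ZZ^H$, and put
\[
\eta:=d\log x^{b_2}\wedge\dots\wedge d\log x^{b_r}.
\]
By adjunction, $\omega_{\cT/\cO}$ is generated by $\pi^{-1}(\prod x_i)\,\eta$. Therefore $\omega_\cX^{\log}$ is locally generated by the product of $\eta$ with a generator of $\det\Omega_{\cU/\cT}$. The pullback of $\eta$ to $\cT_u$ is $d\log z^{b_2}\wedge\dots\wedge d\log z^{b_r}$, which generates $\Omega^{r-1}_{\cT_u/\cO_m}$. So $\omega_\cX^{\log}$ pulls back to $\Omega^d_{\cW_u/\cO_m}$, and $o_C=\sum\nu_iu_i$ for every component $C$ of $\cW_{u,k}$. Summing over $u$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Choose $N$ divisible by all the multiplicities of both models. Fix $n$. By Lemmas \ref{lem:poly} and \ref{lem:formula}, on the progression $m\equiv1\pmod N$ the image of $\Phi_m(\cX,\cL)$ in $R'_\QQ/(t^n)$ is a polynomial in $m$, whose constant term is the image of $\hat S(\cX,\cL)$. A polynomial with coefficients in a $\QQ$-vector space is determined by its values at infinitely many integers. So the equality $\hat S(\cX,\cL)=\hat S(\cX',\cL')$ follows from Lemma \ref{lem:indep}.

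For $n=2$, only the $H$ with $\sharp H\le2$ contribute. If $a_i=1$, then $E_{\{i\}}(m)=\LL^{-\nu_im}\equiv1-m\nu_it$. With Lemma \ref{lem:poly}, this gives
\begin{equation}\label{eq:linear}
\Phi_m(\cX,\cL)\equiv\tilde S(\cX)+mt\Biggl(\sum_{\substack{\{i,j\}\subset I\\ \gcd(a_i,a_j)=1}}\frac{[D_{ij}^\circ]}{a_ia_j}-\sum_{a_i=1}\nu_i[D_i^\circ]\Biggr)\pmod{t^2}.
\end{equation}
The constant term is $\tilde S(\cX)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
(1) The bundles $\cO_\cX\sigma$ and $\cO_{\cX'}\sigma$ agree on the closure of $X$ in $\cX\times_\cO\cX'$. So Theorem \ref{thm:all} gives independence of the model. For independence of $\sigma$, we may suppose that $X$ is connected. Replacing $\sigma$ with a power does not change the $\nu_i$. Two choices with the same $q$ differ by a nonzero element of $H^0(X,\cO_X)$, which is a finite extension of $K$. Such an element changes $(\nu_i)$ by $(\lambda a_i)$ for some $\lambda\in\QQ$. This multiplies $E_H(m)$ by $\LL^{-\lambda m}$, and hence does not change $\theta_H$.

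(2) Let $\cX''$ dominate both models. Apply Theorem \ref{thm:all} to $\omega^{\log}_\cX$ and its pullback to $\cX''$. We get $\tilde S(\cX)=\tilde S(\cX'')$, and likewise $\tilde S(\cX')=\tilde S(\cX'')$. If $d\le2$, every proper flat model of $X$ is dominated by an snc model. Indeed, it has dimension at most three, so by \cite[Theorem 1.1]{CP} it has a proper resolution which is an isomorphism over the regular locus. One then applies embedded resolution in dimension at most two \cite{CJS} to the special fiber. Thus snc models exist, and any two are dominated by a third.

(3) We use a congruence argument in the style of Esnault and Nicaise \cite{EN}. Passing to the completion of $K^{\mathrm{sh}}$, we may suppose that $k$ is algebraically closed. Take $\cL=\omega_\cX^{\log}$ and $\cL'=\omega_{\cX'}^{\log}$, and let $N$ be divisible by all the multiplicities of both models. Let $m\equiv1\pmod N$ be a prime which is invertible in $k$.

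The group $G=\operatorname{Gal}(K_m/K)$ has order $m$ and acts on the models $\cW$ and $\cW'$ constructed in Lemma \ref{lem:formula}. Let $\cW''$ be the N\'eron smoothening of the closure of $X_{K_m}$ in $\cW\times_{\cO_m}\cW'$. The centers in the smoothening process are canonical, so $G$ acts on $\cW''$ (cf.\ \cite[proof of Proposition 4.5]{EN}). For $j\in\ZZ$, let $Y_j$ be the union of the components $C$ of $\cW''_k$ with $o'_C-o_C=j$, where $o'_C$ is defined using $\cL'$. It is $G$-stable, and
\[
\Phi_m(\cX,\cL)-\Phi_m(\cX',\cL')\equiv t\sum_jj\,[Y_j]\pmod{t^2}.
\]

Suppose that $Y_j$ has a fixed point. Since $\cW''$ is smooth and $m$ is invertible, we can lift this point to a $G$-invariant section, by averaging modulo the successive powers of $\varpi$. Such a section comes from a point $x\in X(K)$. The number $j$ is the relative position of the two $\cO_m$-lattices given by $\cL$ and $\cL'$ in the fiber of $\omega_X$ at $x$. Both lattices are defined over $\cO$, so $m$ divides $j$. If $Y_j$ has no fixed point, then $G$ acts freely and tamely on it, so $m$ divides $\chi(Y_j)$. Hence $m$ divides $F(m):=\sum_jj\,\chi(Y_j)$.

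By (\ref{eq:linear}), there is $b\in\frac1N\ZZ$, independent of $m$, such that
\[
\mathsf P\bigl(\tilde S(\cX)-\tilde S(\cX')\bigr)\equiv(T^2-1)\bigl(F(m)-mb\bigr)\pmod{(T-1)^2}.
\]
So the integer $N(F(m)-mb)$ is independent of $m$. It is divisible by infinitely many primes $m$, by Dirichlet's theorem, and is therefore zero.
\end{proof}

\section{Closing comments}

Our results give two explanations of the fractional coefficients of $\tilde S$, whose meaning was left open in \cite[\S6]{Y}. By Theorem \ref{thm:two}, they are lengths of Farey intervals. By (\ref{eq:linear}), they come from linear extrapolation: for $m\equiv1\pmod N$,
\[
(m-1)\,\tilde S(\cX)\equiv m\,\Phi_1(\cX,\cL)-\Phi_m(\cX,\cL)\pmod{t^2}.
\]

If $k$ is finite, counting points on $\tilde S_\xi(X)$ gives, under Assumption \ref{assu}, an invariant in $\ZZ/(\sharp k-1)^2$. It lifts twice Serre's invariant of the analytic manifold $X(K)$, although it is attached to the variety $X$ and not to that manifold.

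Some questions remain. We have not constructed an invariant for varieties which are not known to have an snc model. For two snc models not known to be linked by morphisms of snc models, and $\omega_X$ not torsion, we have proved the equality of $\tilde S$ only at the level of Poincar\'e polynomials. For the finer invariants $\tilde S_\xi$, we still rely on weak factorization. Finally, Theorem \ref{thm:three} concerns coefficients which are determined by the multiplicities. We do not know whether, for general $X$, some construction of a different kind gives a canonical lift modulo $(\LL-1)^3$.

\end{document}
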